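# Plane oriented spanners exist for every point set in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin et al. (ESA 2023) asked whether planar point sets admit crossing-free oriented graphs of constant oriented dilation, and proved this for points in convex position. We prove it for every point set with no three points collinear. The graph can also be made to have total length within a constant factor of the minimum spanning tree. The same construction gives plane spanners that tolerate the failure of any one edge. We also show that bounded degree is impossible: some n-point sets force a vertex of degree n−1.

## 1. Introduction

Throughout, P is a set of n ≥ 3 points in the plane, no three collinear. Edges are straight segments weighted by length, and d_G denotes shortest-path distance in G. For distinct p, q ∈ P let

τ(p,q) = min { |pq| + |qx| + |xp| : x ∈ P∖{p,q} }.

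Note that τ(p,q) ≥ 2|pq|. For an edge e = pq we write τ(e).

An *oriented graph* is a directed graph with no pair of opposite arcs. It has *oriented dilation* at most t if every two points p, q lie on a closed directed walk of length at most t·τ(p,q). No oriented graph has such a walk shorter than τ(p,q).

### Previous results

Buchin, Gudmundsson, Kalb, Popov, Rehs, van Renssen and Wong [7] introduced oriented spanners and raised the question whether *plane* oriented graphs of constant dilation exist. For points in **convex position** they obtained dilation 7.2·t_g by orienting the greedy triangulation. Here t_g is its undirected stretch factor; see [3] for recent work on t_g. They also gave non-convex sets on which every orientation of the greedy triangulation has dilation Ω(n).

If crossings are allowed, O(n) arcs suffice for dilation 2+ε [8], and later work lowered this to 3/2+ε [10, 11]. To my knowledge, no constant bound for plane graphs on general point sets was known.

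### New results

**Theorem 1.** There is a plane oriented graph on P with oriented dilation less than 2·10¹⁰ and total length O(MST(P)).

The constant is large, and I have not optimised it. Some assumption on collinearity is necessary, since three collinear points support no plane cycle.

Theorem 1 follows from a statement about undirected triangulations. Put C = 1.26·10⁶.

**Theorem 2.** P has a triangulation T such that

1. d_T(p,q) ≤ 600|pq| for all p, q ∈ P, and
2. every edge e of T lies in a triangle of T of perimeter at most C·τ(e).

Let K_P be the complete Euclidean graph on P.

**Corollary 3.** For every edge f of T and all p, q ∈ P, we have d_{T−f}(p,q) = O(d_{K_P−f}(p,q)), with an absolute constant.

Section 6 shows that Theorem 1 cannot hold with bounded degree. It also shows that Corollary 3 extends neither to two edge failures nor to one vertex failure.

### Method and credit

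Our starting point is the technique of Bose and van Renssen [6] for spanners among segment constraints. A blocked connection is replaced by a *convex chain of visibility edges*, and a bound for visible pairs is applied to each link. The chain lemma itself goes back to [4].

Our problem has no constraints, so we create them. Working from short lengths to long ones, we force small triangles into the graph, declare their edges to be constraints, and retriangulate. Convex chains are used both to build these triangles and to repair the longer edges they destroy.

The final orientation step is from [7, 8]. Absorbing small errors by induction is standard for spanners based on well-separated pairs. The single-scale Lemma 6 is similar in spirit to the bounded-length augmentation of plane graphs in [9].

## 2. Preliminaries

Two segments *cross* if they are not collinear and meet in a point interior to both. A *constraint set* is a set F of pairwise non-crossing segments with endpoints in P. The graph Vis(F) consists of all segments between points of P that cross no segment of F. It contains F.

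We write CDT(F) for the constrained Delaunay triangulation, a triangulation of P containing F. Put σ = 2.42. We use three known facts.

**Fact A** (Bose and Keil [5]). If xy is an edge of Vis(F), then d_{CDT(F)}(x,y) ≤ σ|xy|.

**Fact B** (the local Delaunay property; see [2]). Let h be the function on the convex hull of P that is affine on each face of CDT(F) and has h(p) = ‖p‖² for p ∈ P. Then h is locally convex across every interior edge not in F.

If four points are cocircular, we break ties by an arbitrarily small perturbation. No three points are collinear, so this does not change the set of triangulations, and both facts hold in the limit.

**Fact C** (Althöfer et al. [1]). Every connected planar graph G with positive edge lengths has a spanning subgraph S with d_S ≤ 3d_G and total length at most 2·MST(G).

## 3. Three lemmas

### Convex chains

We need the chain lemma of [4, 6] in the following form.

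**Lemma 4.** Let F be a constraint set, and let zz′ be a segment that crosses no segment of F. Suppose that either a = z ∈ P, or z is interior to a segment of F with endpoint a. Suppose the same of b and z′. Then

d_{Vis(F)}(a,b) ≤ |az| + |zz′| + |z′b|.

*Proof.* We first prove the following statement.

> (∗) Let w be interior to f ∈ F, let u be an endpoint of f, and let wv cross no segment of F. Then some polygonal path from u to v has all its inner vertices in P, crosses no segment of F, and has length at most |uw| + |wv|.

If v is on the line of f, take the segment uv. Otherwise let Z be the convex hull of u, v and the points of P in the closed triangle uwv. Take the boundary chain of Z from u to v that faces w. By convexity its length is at most |uw| + |wv|.

Suppose a segment g ∈ F crosses a link of the chain, and follow g away from Z. It cannot end inside the triangle or return to Z. So it leaves the triangle through uw or wv, at a point other than u and v. It then crosses f or wv, a contradiction. This proves (∗).

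If z ∉ P, apply (∗) to replace the path a, z, z′ by a chain from a to z′. If z′ ∉ P, let c ∈ P be the vertex preceding z′ on the current path, and apply (∗) to b, z′, c. All vertices of the resulting path are in P. ∎

### Short constraints do little damage

**Lemma 5.** Let F ⊆ F′ be constraint sets, and let xy be an edge of CDT(F). Suppose that every segment of F′ crossing xy has length at most μ, where μ < |xy|. Then there are x′, y′ ∈ P with |xx′| ≤ μ, |yy′| ≤ μ and

d_{CDT(F′)}(x′,y′) ≤ σ(|xy| + μ).

*Proof.* Let ab ∈ F′ cross xy at w. The segment ab crosses no segment of F, so the function h of Fact B is convex along ab.

Linear interpolation of ‖·‖² along xy gives h(w) = ‖w‖² + |wx||wy|. Convexity along ab gives h(w) ≤ ‖w‖² + |wa||wb|. Hence

|wx||wy| ≤ |wa||wb| ≤ μ²/4.

So every crossing point is within μ/2 of x or of y.

Among the crossing points within μ/2 of x, let z be the farthest from x. Let x′ be the endpoint, nearest to z, of the segment of F′ crossing there. If there is no such crossing point, put z = x′ = x. Define z′ and y′ symmetrically.

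Then |x′z| ≤ μ/2 and |xx′| ≤ μ, and likewise at y. The segment zz′ crosses nothing in F′. Lemma 4 and Fact A give the bound. ∎

### Completing short edges to triangles

**Lemma 6.** Let D be any triangulation of P, let λ > 0, and let H be the set of edges of D of length at most λ. There is a constraint set F ⊇ H, whose segments all have length at most 3λ, such that:

- **(a)** every edge of H that shares an endpoint with another edge of H lies in a triangle of F of perimeter at most 6λ;
- **(b)** every edge xy of D satisfies d_{Vis(F)}(x,y) ≤ |xy| + 6λ.

*Proof.* Regard each edge of H as two opposite *darts*. The *successor* of the dart p→q is the next dart q→r along the face of H on its left. The *corner* between them is the open angular sector at q on the left of the walk p, q, r. No edge of H leaves q into this corner. A corner is *convex* if its angle is less than π.

**Claim 1.** If the corner p, q, r is convex, then the triangle pqr contains no other point of P.

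Let qu₀ = qp, qu₁, …, qu_k = qr be the edges of D in the closed corner, in angular order. Each triangle qu_iu_{i+1} is a face of D. For 0 < i < k we have |qu_i| > λ, whereas the triangle pqr lies within distance λ of q. So u_i lies beyond the line pr. These faces therefore cover the triangle pqr, and the claim follows.

*Blocks.* Link each dart to its successor whenever the corner between them is convex. This partitions the darts into paths and cycles, which we call *runs*.

Suppose an edge of H has an endpoint of degree at least two. The two corners beside it at that endpoint have angles summing to at most 2π, and neither angle equals π. So one of its darts belongs to a run with at least two darts.

A cyclic run of three darts is already a triangle of perimeter at most 3λ, and we leave it alone. Cut every other run with at least two darts into *blocks* of two or three consecutive darts. Different blocks share no dart.

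The vertices v₀, …, v_m of a block, where m ∈ {2,3}, form a convex polygon B in counterclockwise order. This is clear for m = 2. For m = 3 we argue as follows.

- We have v₀ ≠ v₃. Otherwise, by Claim 1, the run would be a cycle of three darts.
- Both v₀ and v₃ lie strictly to the left of the line v₁v₂.
- By Claim 1, neither v₀ nor v₃ lies in the triangle of the other three vertices.

So the four points are in convex position, with v₁v₂ a hull edge. Their order is as stated because v₀v₁ and v₂v₃ do not cross.

Call v₁, …, v_{m−1} the *inner vertices* of the block.

*Pockets.* Let Z be the convex hull of v₀, v_m and the points of P interior to B. The *pocket* K of the block is the closure of B∖Z. It is a simple polygon bounded by the block and by a convex chain from v₀ to v_m. The chain may be the single segment v₀v_m.

The interior of K contains no point of P. The angles of K are convex at v₀, …, v_m and reflex at the other chain vertices. Both K and B have perimeter at most 6λ and diameter at most 3λ.

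**Claim 2.** Let x, y ∈ P, and suppose xy crosses no edge of H. Then every maximal interval of xy in the interior of K has x or y as an end, and that end is an inner vertex of the block.

An end of such an interval cannot be interior to a block edge, since xy would cross that edge. So each end is an inner vertex or lies in Z. They cannot both lie in Z, because Z is convex and misses the interior of K. Thus one end is an inner vertex. By general position it is x or y.

In the situation of Claim 2, xy leaves the inner vertex into one of the block's corners. Hence no edge of H meets the interior of a pocket, and no chain link crosses an edge of H.

**Claim 3.** The pockets K and K′ of different blocks have disjoint interiors.

Suppose first that a side of K′ meets the interior of K. It is not an edge of H, so it is a chain link. By Claim 2 it leaves an inner vertex v of the block of K into a convex corner c of that block.

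The interior angle of K′ at v is bounded by this link and contains no edge of H. It therefore lies within c and is convex. Since v is on the chain of K′, it must be an end of the block of K′. The dart of that block at v then bounds c. But both darts bounding c belong to the block of K, a contradiction.

By symmetry, neither boundary meets the other pocket's interior. If the interiors meet, it follows that K = K′. The two blocks then have the same vertices, namely the convex vertices of this polygon. Each block uses m of the m+1 counterclockwise sides of their convex hull, so they share a dart. This is again a contradiction.

*The set F.* Let F consist of H, the sides of all pockets, and the diagonals of an arbitrary triangulation of each pocket. By Claims 2 and 3, F is a constraint set. Its segments have length at most 3λ. Every block edge lies in a triangle of F contained in B, whose perimeter is at most 6λ. This proves (a).

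For (b), let xy be an edge of D. It crosses no edge of H. If it lies in a single pocket, walk the shorter way around that pocket, at cost at most 3λ.

Otherwise, by Claims 2 and 3, xy meets pocket interiors only in an initial interval xz and a final interval z′y. Either may be empty, in which case z = x or z′ = y. The middle segment zz′ crosses nothing in F.

If z ≠ x, then z is interior to a side of a pocket having x as a vertex. Walk from x to z the shorter way around that pocket, and let a be the last vertex before z. This walk has length at most 3λ. If z = x, put a = x. Define b in the same way at the other end.

Lemma 4 replaces the portion a, z, z′, b by a path in Vis(F) that is no longer. The total length is at most |xy| + 6λ. ∎

## 4. Proof of Theorem 2

### The construction

Choose λ₀ > 0 such that 60λ₀ is less than the smallest distance in P, and put λ_j = 7000^j·λ₀. Start with F₀ = ∅. Phase j = 0, 1, 2, … has three steps.

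1. **Triangulate.** Put T_j = CDT(F_j).
2. **Freeze and saturate.** Take all edges of T_j of length at most λ_j. Add segments between points of P of length at most λ_j/60, one at a time, until no more can be added without a crossing. Call the result F′_j, and put T′_j = CDT(F′_j).
3. **Complete.** Let H_j be the set of edges of T′_j of length at most λ_j. Apply Lemma 6 to T′_j and λ_j, and call the resulting constraint set F_{j+1}.

The segments of F_{j+1} have length at most 3λ_j < λ_{j+1}. Consequently

F_j ⊆ F′_j ⊆ H_j ⊆ F_{j+1} for all j.

Once λ_j is at least the diameter of P, the set F′_j is a triangulation, and nothing changes afterwards. Let T be this triangulation. It contains all the constraint sets. In particular:

(1) Every edge of T_j of length at most λ_j belongs to T.

There are O(1 + log Φ) phases, where Φ is the ratio of the largest to the smallest distance in P. Each phase takes polynomial time.

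### T is a spanner

A *broken walk* in a graph is a sequence of points of P in which each step is either an edge of the graph or a *jump* between two arbitrary points.

**Lemma 7.** Let uv be an edge of CDT(∅), and put δ = |uv|. There is a broken walk in T from u to v whose edges have total length at most 111δ and whose jumps have total length at most δ/5.

*Proof.* Choose j ≥ 1 with 60λ_{j−1} ≤ δ < 60λ_j. We build the walk in T_j and carry it through one phase.

*In T_j.* The segments of F_j have length at most 3λ_{j−1} ≤ δ/20. Apply Lemma 5 to ∅ ⊆ F_j with μ = δ/20. This gives a broken walk in T_j from u to v with edge length at most 1.05σδ ≤ 2.6δ and jump length at most δ/10.

*In T′_j.* The edges of this walk of length at most λ_j belong to T′_j. Let xy be a longer edge of the walk. The only segments of F′_j that can cross xy are those added during saturation. Apply Lemma 5 to F_j ⊆ F′_j with μ = λ_j/60 < |xy|/60.

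This replaces xy by a path in T′_j of length at most (61/60)σ|xy| ≤ 2.5|xy|, together with jumps of total length at most |xy|/30. The new walk has edge length at most 6.5δ. Its jump length is at most δ/10 + 2.6δ/30 < δ/5.

*In T_{j+1}.* The edges of length at most λ_j again survive. By Lemma 6(b) and Fact A, a longer edge xy can be replaced by a path in T_{j+1} of length at most

σ(|xy| + 6λ_j) ≤ 17|xy|.

No jumps are added. The edge length of the walk is now at most

17·6.5δ ≤ 111δ < 6660λ_j < λ_{j+1}.

By (1), all its edges belong to T. ∎

We now prove d_T(p,q) ≤ 600|pq| by induction on the rank of |pq| among the distances in P.

By Fact A, CDT(∅) contains a path from p to q of length at most σ|pq|. Apply Lemma 7 to each of its edges. The jumps have total length at most σ|pq|/5 < |pq|. So the induction hypothesis applies to every jump of positive length, and for a closest pair there are none. Therefore

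d_T(p,q) ≤ (111 + 600/5)·σ|pq| < 600|pq|.

### Every edge lies in a small triangle

Let e = pq be an edge of T, and let j be the least index with λ_j ≥ 30τ(e). Then j ≥ 1 and λ_j < 210000·τ(e).

We have |e| ≤ τ(e)/2 ≤ λ_j/60. Also, e crosses nothing in F′_j, because F′_j ⊆ T. By saturation, e ∈ F′_j ⊆ H_j.

Next we find an edge of H_j adjacent to e. Let x attain the minimum defining τ(e), so that |px| ≤ τ(e)/2 ≤ λ_j/60. If px crosses no segment of F_j, put b = x. Otherwise take the first segment of F_j crossed on the way from p to x, and let b be an endpoint of it other than q. In both cases b ∉ {p,q}.

Lemma 4 and Fact A give

d_{T_j}(p,b) ≤ σ(λ_j/60 + 3λ_{j−1}) < λ_j.

So a shortest path from p to b in T_j uses only edges of H_j. Its first edge leaving {p,q} is adjacent to e.

By Lemma 6(a), e lies in a triangle of F_{j+1} ⊆ T of perimeter at most 6λ_j < C·τ(e). This completes the proof of Theorem 2. ∎

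## 5. Orientation and fault tolerance

**Lemma 8** ([7, 8]). Given any family of triangles in a geometric graph, some of their edges can be oriented so that the three vertices of each triangle lie on a closed directed walk of length at most twice its perimeter.

*Proof.* Process the triangles by nondecreasing perimeter. Orient a triangle cyclically if this agrees with the edges oriented so far, and skip it otherwise.

A skipped triangle has at least two edges already oriented. Each lies on an earlier directed triangle, whose perimeter is no larger. These two directed triangles share a vertex and together contain all three vertices of the skipped triangle. ∎

We will use a consequence of the triangle inequality:

(2) If distinct segments e and e′ between points of P share an endpoint, then τ(e) ≤ 2(|e| + |e′|).

**Proof of Theorem 1.** Apply Fact C to T. It gives a subgraph S with d_S(p,q) ≤ 1800|pq| for all p, q, and with total length

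w(S) ≤ 2·MST(T) ≤ 1200·MST(P).

For each edge e of S, choose a triangle of T that contains e and has perimeter at most C·τ(e). Apply Lemma 8 to these triangles, and let G consist of the edges that get oriented. Then G is a plane oriented graph. The endpoints of each edge e of S lie on a closed directed walk of length at most 2C·τ(e).

*Dilation.* Let e₁, …, e_m be a shortest path in S from p to q, and let L be its length. The closed walks of consecutive edges share a vertex. They therefore combine into one closed directed walk through p and q, of length at most 2C·Σ τ(e_i).

If m = 1, the sum equals τ(p,q). If m ≥ 2, apply (2) to each e_i and a neighbouring edge of the path. Each edge is counted at most three times, so

Σ τ(e_i) ≤ 6L ≤ 10800|pq| ≤ 5400·τ(p,q).

The oriented dilation is thus at most 10800·C < 2·10¹⁰.

*Total length.* Since S is connected and n ≥ 3, each edge e of S has an endpoint of degree at least two in S. Let e′ be the next edge of S clockwise around that endpoint. Each edge occurs as e′ at most twice. By (2), the sum of τ(e) over S is at most 6w(S). So G has total length at most 6C·w(S) = O(MST(P)). ∎

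**Proof of Corollary 3.** Take a shortest path in T from p to q, of length L ≤ 600|pq|. If it avoids f, we are done. Otherwise replace f by the other two sides of its triangle from Theorem 2.

If the path has at least two edges, then τ(f) ≤ 2L by (2). The new walk has length at most (1+2C)L = O(|pq|).

If the path is the single edge f = pq, the new walk has length at most C·τ(f). On the other hand, d_{K_P−f}(p,q) = τ(f) − |pq| ≥ τ(f)/2. ∎

## 6. Limits

Undirected plane spanners can have bounded degree. Oriented ones cannot.

**Proposition 9.** For every t ≥ 1 and n ≥ 3, there are n points in convex position on which every plane oriented graph of oriented dilation at most t has a vertex of degree n−1.

*Proof.* Take p_i = (M^i, M^{2i}) for 1 ≤ i ≤ n, where M > 1 and M² − 1 > 6t. Fix i ≥ 3.

The first i points have diameter at most 2M^{2i}. So p_i and p_{i−1} lie on a closed directed walk of length at most 6t·M^{2i}. Every later point is at distance at least (M²−1)M^{2i} from p_i, so this walk uses only the first i points.

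Hence p_i has an in-neighbour and an out-neighbour among the earlier points. They are distinct because the graph is oriented. For i = 3, the walk also forces the edge p₁p₂.

The first i points therefore span at least 2i−3 edges. A plane graph with that many edges on i points in convex position is a triangulation, so it contains the hull edge p₁p_i. Thus p₁ is adjacent to every other point. ∎

**Proposition 10.** On the vertices of a regular n-gon with n ≥ 4, every plane graph can be disconnected by deleting at most two edges. It also has stretch Ω(n) after the deletion of a suitable vertex.

*Proof.* Adding edges only helps, so assume the graph is a triangulation. It has a vertex of degree two, which proves the first statement.

Let the circumradius be 1. A face containing the centre has a side va of length at least √3, and this side is a diagonal of the polygon. The two polygon neighbours of v lie on opposite sides of va, at distance at most 4π/n from each other. After v is deleted, every path between them passes through a, and so has length at least 2(√3 − 2π/n). ∎

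The best possible constant in Theorem 1 remains open.

## References

1. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete & Computational Geometry* 9 (1993), 81–100.
2. H. Edelsbrunner. *Geometry and Topology for Mesh Generation*. Cambridge University Press, 2001.
3. P. Bose, J.-L. De Carufel, A. Maheshwari, B. Miraftab, M. Smid, L. Theocharous. On the spanning ratio of the greedy triangulation for convex point sets. arXiv:2608.09854.
4. P. Bose, R. Fagerberg, A. van Renssen, S. Verdonschot. On plane constrained bounded-degree spanners. LATIN 2012; arXiv:1704.03596.
5. P. Bose, J. M. Keil. On the stretch factor of the constrained Delaunay triangulation. ISVD 2006.
6. P. Bose, A. van Renssen. Spanning properties of Yao and Θ-graphs in the presence of constraints. arXiv:1401.2127.
7. K. Buchin, J. Gudmundsson, A. Kalb, A. Popov, C. Rehs, A. van Renssen, S. Wong. Oriented spanners. ESA 2023; arXiv:2306.17097.
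8. K. Buchin, A. Kalb, A. Maheshwari, S. Odak, C. Rehs, M. Smid, S. Wong. Computing oriented spanners and their dilation. SoCG 2025; arXiv:2412.08165.
9. E. Kranakis, D. Krizanc, O. Morales Ponce, L. Stacho. Bounded length, 2-edge augmentation of geometric planar graphs. COCOA 2010.
10. Sparse oriented spanners in metric spaces. arXiv:2612.09975.
11. Optimal tournament dilation and sparse oriented spanners. arXiv:2612.15227.
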